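\documentclass[reqno]{amsart}

\usepackage{mathtools,enumitem,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand*{\abs}[1]{\lvert #1 \rvert}

\begin{document}
\title[A short proof of the asymptotics of the Keller--Rubinow model]%
{A short proof of the long-time asymptotics for the Keller--Rubinow
  model \\ in the fast reaction limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The fast reaction limit of the Keller--Rubinow model for Liesegang
rings is a heat equation with a moving point source and a sink that is
switched on by a relay.  Darbenas, van der Hout, and Oliver showed
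that the concentration has a limit in parabolic similarity coordinates
exactly when the precipitate is distributed like $\gamma/x^2$ on
average, and that the convergence is then uniform, with an explicit
limit.  We give a short, self-contained proof of this theorem, and of
their unconditional result in the transitional regime, under the
original hypotheses.  The main observation is that the oscillations of
the precipitation function can be absorbed into a small heat
potential.  Uniform convergence then follows directly from the weak
maximum principle.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

When one electrolyte diffuses into a gel containing another, the
product of their reaction often precipitates in separate bands, known
as Liesegang rings.  In the model of Keller and Rubinow \cite{KR},
precipitation needs a supersaturated solution to start, but carries on
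at lower concentrations.  Hilhorst, van der Hout, Mimura, and Ohnishi
\cite{HHMO07,HHMO09} passed to the limit of a fast reaction in one
space dimension and arrived at the \emph{HHMO-model}
\begin{subequations}
  \label{e.model}
\begin{gather}
  u_t = u_{xx}
    + \frac{\alpha\beta}{2\sqrt t} \, \delta(x-\alpha\sqrt t)
    - p \, u \,, \\
  u_x(0,t) = 0 \,, \qquad u(x,0) = 0
\end{gather}
\end{subequations}
for $x,t>0$.  Here $u$ is the concentration, $\alpha$ and $\beta$ are
positive constants, and the precipitation function $p$ is a relay with
threshold $u^*>0$,
\begin{equation}
  \label{e.relay}
  p(x,t) \in
  \begin{cases}
    \{0\} & \text{if } \sup_{\tau\in[0,t]} u(x,\tau) < u^* \,, \\
    [0,1] & \text{if } \sup_{\tau\in[0,t]} u(x,\tau) = u^* \,, \\
    \{1\} & \text{if } \sup_{\tau\in[0,t]} u(x,\tau) > u^* \,.
  \end{cases}
\end{equation}
Weak solutions exist \cite{HHMO09}.  They can be constructed so that
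the relay does not switch after the source has passed \cite{DHO23}:
\begin{itemize}
\item[(P)] For some measurable $p^*$ and a.e.\ $x>0$, we have
$p(x,t)=p^*(x)$ whenever $t>x^2/\alpha^2$.
\end{itemize}

The long-time behavior was studied by Darbenas, van der Hout, and
Oliver \cite{DHO22}.  They found that \eqref{e.model} has a
self-similar solution $\Phi_\gamma(x/\sqrt t)$ when the relay is
replaced by the function $\gamma/x^2$, cut off at the source.  In
their terminology, \emph{$u$ converges uniformly to $\Phi_\gamma$} if
\begin{equation}
  \label{e.uniform}
  \lim_{t\to\infty} \, \sup_{\eta\ge0} \,
  \abs{u(\eta\sqrt t,t) - \Phi_\gamma(\eta)} = 0 \,.
\end{equation}
Their main theorem concerns solutions with property (P) for which the
threshold is low enough to be exceeded.  It says that
\eqref{e.uniform} is equivalent to each of
\begin{subequations}
\begin{gather}
  \lim_{x\to\infty} \frac1x \int_0^x \xi^2 \, p^*(\xi) \, \d\xi
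  = \gamma \,, \label{e.moment} \\
  \lim_{x\to\infty} x \int_x^\infty p^*(\xi) \, \d\xi
  = \gamma \,, \label{e.tail}
\end{gather}
\end{subequations}
and that all three hold for some $\gamma\ge0$ as soon as
$u(\eta\sqrt t,t)$ has any limit for a.e.\ $\eta$.  It also identifies
$\gamma$ in terms of $u^*$.  For a range of thresholds called the
transitional regime, they prove convergence to $\Phi_0$
unconditionally.

The only proof we are aware of is the original one.  There, the Harnack
inequality gives decay at the origin.  A truncated $L^4$ energy
estimate for a linear auxiliary problem, split into several cases,
then gives convergence in $L^r$.  A lemma on the persistence of peaks
and a second pass through the energy estimate make the convergence
uniform.  The converse rests on a Lipschitz bound for time averages
and on two-sided estimates over shrinking intervals.

In this paper, we prove the same two theorems without these steps.
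First, we note that \eqref{e.moment} and \eqref{e.tail} both say that
$s^2\,p^*(s\eta)$ converges weakly to $\gamma/\eta^2$ on compact
subsets of $(0,\infty)$.  Second, the difference $z$ between $u$ and
the self-similar solution satisfies, away from the origin,
\[
  z_t - z_{xx} + p \, z = f \,,
\]
and weak convergence makes the heat potential $g$ of $f$ uniformly
small.  Wherever $z-g$ is not small, it has the same sign as $z$.  The
maximum principle therefore applies to $z-g$, using nothing about the
coefficient $p$ except its sign.  Third, for the converse, we average
the equation in time at fixed $x$.  By (P), the factor $p^*(x)$ can be
pulled out of this average, and its weak limit can be read off.  As in
\cite{DHO22}, convergence outside of the transitional regime remains
conditional.

Several ingredients are taken from earlier work.  The profiles
$\Phi_\gamma$, the use of $\Phi_0$ as a supersolution, and the idea of
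testing the equation where the limit profile is positive are due to
\cite{DHO22}.  Lemmas~\ref{l.basic} and~\ref{l.extinction} are
essentially contained in \cite{DHO22,HHMO09}, and
Lemma~\ref{l.averages} is an elementary case of Karamata's theory
\cite[Section~1.6]{BGT}.  We prove all of them.  Removing an
oscillating coefficient with a corrector is a standard device in
homogenization.  See \cite{Evans} for its combination with the maximum
principle and \cite{HPP} for correctors that solve an inhomogeneous
heat equation.

We begin with the self-similar profiles in Section~\ref{s.profiles}
and the basic properties of weak solutions in Section~\ref{s.weak}.
Section~\ref{s.precipitation} recasts the two averages as a weak
limit.  Section~\ref{s.concentration} contains the two main arguments
and ends with the full statement, Theorem~\ref{t.main}.  The appendix
verifies the form of the maximum principle that we use.

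\section{Self-similar solutions with and without precipitation}
\label{s.profiles}

We extend $u$ and $p$ evenly to $x\in\R$ and write
\[
  L = \partial_t - \partial_{xx} \,, \qquad
  \sigma = \frac{\alpha\beta}{2\sqrt t} \,
           \delta(\abs x-\alpha\sqrt t) \,, \qquad
  K(x,t) = \frac{\e^{-x^2/(4t)}}{\sqrt{4\pi t}} \,.
\]
Differential equations and inequalities are meant in the sense of
distributions.  For a function $\Phi$ of $\eta=\abs x/\sqrt t>0$, the
chain rule gives
\begin{equation}
  \label{e.chain}
  L \bigl[ \Phi(\abs x/\sqrt t) \bigr]
  = - \frac1t \, \e^{-\eta^2/4} \,
      \bigl( \e^{\eta^2/4} \, \Phi' \bigr)' \,.
\end{equation}
Constants and $\erfc(\eta/2)$ annihilate the right hand side, while a
jump of $\Phi'$ by $-\alpha\beta/2$ at $\eta=\alpha$ produces the
source $\sigma$.  Hence,
\[
  \psi(x,t) = \Psi(\abs x/\sqrt t) \,, \qquad
  \Psi(\eta) = \frac{\alpha\beta\sqrt\pi}2 \, \e^{\alpha^2/4} \,
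    \erfc \Bigl( \frac{\max\{\eta,\alpha\}}2 \Bigr) \,,
\]
solves $L\psi=\sigma$.  This function is non-decreasing in $t$, equals
$\Psi(\alpha)$ for $\abs x\le\alpha\sqrt t$, and has initial value
zero for $x\ne0$.

For $\gamma\ge0$, let $\kappa\ge1$ solve $\kappa(\kappa-1)=\gamma$ and
set
\[
  Y_\gamma(\eta) = \eta^\kappa \,
  M \Bigl( \frac\kappa2, \kappa+\frac12, -\frac{\eta^2}4 \Bigr) \,,
\]
where $M$ is Kummer's function.  Its power series shows that
\begin{equation}
  \label{e.ode}
  \bigl( \e^{\eta^2/4} \, Y_\gamma' \bigr)'
  = \frac\gamma{\eta^2} \, \e^{\eta^2/4} \, Y_\gamma \,.
\end{equation}
Both $Y_\gamma$ and $Y_\gamma'$ are positive for small $\eta>0$, and
by \eqref{e.ode} they stay positive.  The profiles of \cite{DHO22} are
\[
  \Phi_\gamma(\eta) = u_\gamma^* \cdot
  \begin{cases}
    Y_\gamma(\eta)/Y_\gamma(\alpha) & \text{if } \eta<\alpha \,, \\
    \erfc(\eta/2)/\erfc(\alpha/2) & \text{if } \eta\ge\alpha \,,
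  \end{cases}
\]
where
\begin{equation}
  \label{e.ugamma}
  u_\gamma^* = \frac{\alpha\beta}2 \,
  \biggl(
    \frac{Y_\gamma'(\alpha)}{Y_\gamma(\alpha)}
    + \frac{\e^{-\alpha^2/4}}{\sqrt\pi \, \erfc(\alpha/2)}
  \biggr)^{-1} > 0
\end{equation}
makes $\Phi_\gamma'$ jump by $-\alpha\beta/2$ at $\eta=\alpha$.  Each
$\Phi_\gamma$ is continuous, non-negative, and vanishes at $0$ and at
infinity.  By \eqref{e.chain} and \eqref{e.ode},
$\phi_\gamma(x,t)=\Phi_\gamma(\abs x/\sqrt t)$ satisfies
\begin{equation}
  \label{e.phi}
  L\phi_\gamma = \sigma - p_\gamma \, \phi_\gamma
  \quad \text{for } x\ne0 \,, \qquad
  p_\gamma(x,t) = \frac\gamma{x^2} \, \I_{\{\abs x<\alpha\sqrt t\}} \,.
\end{equation}

\section{Weak solutions and their elementary properties}
\label{s.weak}

We use the notion of solution from \cite[Definition~1]{DHO22}.

\begin{definition}
A \emph{weak solution} to \eqref{e.model} is a pair $(u,p)$, even in
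$x$, with the following properties.  The function $p$ is measurable,
non-decreasing in $t$, and obeys \eqref{e.relay}.  For every $T>0$,
the function $w=\psi-u$ is bounded on $\R\times[0,T]$, both $w$ and
$w_x$ are continuous there, and
\[
  \int_0^T \!\! \int_\R (w_x \, \varphi_x - w \, \varphi_t)
    \, \d x \, \d t
  = \int_0^T \!\! \int_\R p \, u \, \varphi \, \d x \, \d t
\]
for all compactly supported $\varphi\in C^1(\R\times[0,T])$ with
$\varphi(\,\cdot\,,T)=0$.
\end{definition}

Taking $\varphi=\zeta(x)\,(1-t/T)$ and letting $T\to0$ identifies the
initial value of $w$.  Thus,
\[
  Lu = \sigma - p\,u \,, \qquad Lw = p\,u \,, \qquad
  w(\,\cdot\,,0) = 0 \,.
\]
\emph{From now on, $(u,p)$ is a weak solution and $u^*<\Psi(\alpha)$.}
We define $\alpha^*>\alpha$ by $\Psi(\alpha^*)=u^*$ and set
\[
  p^*(x) = \lim_{t\to\infty} p(x,t) \,,
\]
so that $0\le p\le p^*\le1$.  If (P) holds, this agrees a.e.\ with the
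function named there.  We assume (P) only where stated.

Our tool is the weak maximum principle for the heat equation, in the
following form.  The usual proof is recalled in Appendix~\ref{a.max}.

\begin{lemma}[Maximum principle]
\label{l.max}
\leavevmode
\begin{enumerate}[label={\upshape(\alph*)}]
\item\label{max.a} Let $I$ be $\R$ or an open half-line, and let $z$
be bounded and continuous on $I\times(t_0,t_1)$, where
$0\le t_0<t_1<\infty$.  If $Lz\le0$ on $\{z>0\}$ and $\limsup z\le0$
at every point of the parabolic boundary, then $z\le0$.

\item\label{max.b} Let $z$ be bounded and continuous on
$\R\times[T,\infty)$ with $z(x,T)\to0$ as $\abs x\to\infty$, and let
$c\ge0$.  If $Lz\le0$ on $\{z>c, \, t>T\}$, then
\[
  \limsup_{t\to\infty} \, \sup_{x\in\R} z(x,t) \le c \,.
\]
\end{enumerate}
\end{lemma}

The three parts of the next lemma come from \cite[Lemma~2]{DHO22},
\cite[Lemma~3.3]{HHMO09}, and the proof of \cite[Theorem~16]{DHO22},
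respectively.

\begin{lemma}
\label{l.basic}
\leavevmode
\begin{enumerate}[label={\upshape(\alph*)}]
\item\label{basic.a} $0\le u\le\psi$.  In particular, $p(x,t)=0$ for
$\abs x>\alpha^*\sqrt t$.
\item\label{basic.b} $w$ is non-decreasing in $t$.
\item\label{basic.c} If $\alpha\sqrt t<\xi<x$ and $p(x,t)>0$, then
$p^*(\xi)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each part is an application of Lemma~\ref{l.max}\ref{max.a}.

(a) On $\{-u>0\}$ we have $L(-u)=p\,u-\sigma\le0$.  Moreover,
$-u\le w$, and $w$ vanishes initially.  Hence $u\ge0$.  It follows that
$Lw\ge0$, so $w\ge0$.

(b) Let a tilde denote the shift $t\mapsto t+h$ with $h>0$.  Then
$z=w-\tilde w$ is non-positive at $t=0$, and
\[
  Lz = p\,u - \tilde p\,\tilde u
  \le \tilde p \, (u-\tilde u)
  = \tilde p \, (\psi-\tilde\psi-z)
  \le -\tilde p \, z \,.
\]
Hence $z\le0$.

(c) Let $U=\max_{\tau\in[0,t]}u(\xi,\tau)$.  There is no source in
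$(\xi,\infty)\times(0,t)$, so $Lu\le0$ there, and comparison gives
$u(y,\tau)\le U\erfc\bigl((y-\xi)/(2\sqrt\tau)\bigr)$.  Therefore,
\[
  0 < u^* \le \sup_{\tau\in[0,t]} u(x,\tau)
  \le U \erfc \Bigl( \frac{x-\xi}{2\sqrt t} \Bigr) \,.
\]
The last factor is less than one, so $U>u^*$ and $p(\xi,t)=1$.
\end{proof}

Precipitation can only continue to spread if the concentration at the
source keeps returning to the threshold; compare
\cite[Lemma~15]{DHO22}.

\begin{lemma}
\label{l.extinction}
If $\limsup_{t\to\infty}u(\alpha\sqrt t,t)<u^*$, then $p^*(x)=0$ for
all large $x$.
\end{lemma}

\begin{proof}
Choose $c<c'<u^*$ and $T>0$ so that $u(\alpha\sqrt t,t)\le c$ for
$t\ge T$.  The set $\{u>c, \, t>T\}$ avoids the source, so $Lu\le0$
there.  By Lemma~\ref{l.max}\ref{max.b}, $u\le c'$ from some time $T'$
on.  For $t\le T'$ and $x$ large, $u(x,t)\le\psi(x,T')\le c'$ as well.
The claim now follows from \eqref{e.relay}.
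\end{proof}

On the parabolic scale, any amount of precipitate acts like a
Dirichlet condition at the origin.  This gives an upper bound for all
weak solutions.

\begin{lemma}
\label{l.upper}
$\limsup_{t\to\infty}\sup_{x\in\R} \, (u-\phi_0)(x,t)\le0$.
\end{lemma}

\begin{proof}
The function $p^*$ does not vanish a.e.  Otherwise $Lw=0$, so
$u=\psi$, and $\Psi(\alpha)>u^*$ would force $p^*=1$.

By Lemma~\ref{l.basic}\ref{basic.b}, $u(x,t)$ is non-increasing in $t$
for $t>x^2/\alpha^2$, so it has a limit $u_\infty(x)$.  The source
leaves every compact set, so dominated convergence for the time
translates of the equation yields
\[
  u_\infty'' = p^* \, u_\infty \ge 0 \quad \text{on } \R \,.
\]
Thus $u_\infty$ agrees a.e.\ with a bounded convex function, that is,
with a constant.  Then $p^*\,u_\infty=0$ a.e., so the constant is
zero.  Since $Lw\ge0$, Lemma~\ref{l.max}\ref{max.a} gives
\[
  w(0,t+1) \ge \int_\R K(y,1) \, w(y,t) \, \d y \to \Psi(\alpha)
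  \quad \text{as } t\to\infty \,,
\]
which means that $u(0,t)\to0$.

Given $\eps>0$, the set $\{u-\phi_0>\eps, \, t>T\}$ therefore avoids
the line $x=0$ when $T$ is large.  On this set,
$L(u-\phi_0)=-p\,u\le0$ by \eqref{e.phi}.  Now apply
Lemma~\ref{l.max}\ref{max.b} with $c=\eps$.
\end{proof}

\section{Long-time behavior of the precipitation function}
\label{s.precipitation}

For non-negative, locally integrable functions on $(0,\infty)$, we
write $\rho_s\rightharpoonup\rho$ if $\int_a^b\rho_s\to\int_a^b\rho$
as $s\to\infty$ whenever $0<a<b<\infty$.  Because of the sign, this is
equivalent to convergence against continuous functions of compact
support, and also to convergence in distributions.  In particular, it
is preserved under multiplication by a non-negative continuous
function.

We rescale the precipitation function by setting
\[
  P_s(\eta) = s^2 \, p(s\eta,s^2) \,, \qquad
  P_s^*(\eta) = s^2 \, p^*(s\eta) \,.
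\]
All parts of the main theorem will be linked to the single condition
\begin{equation}
  \label{e.S}
  P_s^* \rightharpoonup \frac\gamma{\eta^2} \,.
  \tag{S}
\end{equation}

\begin{lemma}
\label{l.averages}
For every $\gamma\ge0$, the statements \eqref{e.moment},
\eqref{e.tail}, and \eqref{e.S} are equivalent.
\end{lemma}

\begin{proof}
From \eqref{e.moment} and \eqref{e.tail}, respectively, we obtain
\begin{gather*}
  \int_a^b \eta^2 \, P_s^* \, \d\eta
  = \frac1s \int_{as}^{bs} \xi^2 \, p^* \, \d\xi
  \to \gamma \, (b-a) \,, \\
  \int_a^b P_s^* \, \d\eta
  = s \int_{as}^{bs} p^* \, \d\xi
  \to \frac\gamma a - \frac\gamma b \,.
\end{gather*}
Either gives \eqref{e.S}.  Conversely, under \eqref{e.S}, both
$A(s)=\int_{1/2}^1\eta^2\,P_s^*\,\d\eta$ and
$B(s)=\int_1^2P_s^*\,\d\eta$ tend to $\gamma/2$.  Being at most $s^2$,
they are bounded on $(0,\infty)$.  Splitting into dyadic intervals, we
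find
\[
  \frac1x \int_0^x \xi^2 \, p^* \, \d\xi
  = \sum_{j=0}^\infty 2^{-j} A(2^{-j}x) \,, \qquad
  x \int_x^\infty p^* \, \d\xi
  = \sum_{j=0}^\infty 2^{-j} B(2^jx) \,.
\]
Both sums tend to $\gamma$ by dominated convergence.
\end{proof}

Precipitation ahead of the source does not contribute to the limit.

\begin{lemma}
\label{l.front}
Assume \eqref{e.S}.  If $\gamma>0$, assume also \textup{(P)}.  Then
\[
  P_s \rightharpoonup Q_\gamma \,, \qquad
  Q_\gamma(\eta) = \frac\gamma{\eta^2} \, \I_{\{\eta<\alpha\}} \,.
\]
\end{lemma}

\begin{proof}
The bound $0\le P_s\le P_s^*$ settles the case $\gamma=0$.  Under (P),
$P_s=P_s^*$ a.e.\ on $(0,\alpha)$, so it remains to show that
$\int_\alpha^\infty P_s\,\d\eta\to0$.  Fix $b>\alpha$.  If $P_s$ is
positive somewhere on $[b,\infty)$, then $P_s^*=s^2$ on $(\alpha,b)$
by Lemma~\ref{l.basic}\ref{basic.c}.  For large $s$, this is ruled out
by \eqref{e.S}.  Hence,
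\[
  \limsup_{s\to\infty} \int_\alpha^\infty P_s \, \d\eta
  \le \lim_{s\to\infty} \int_\alpha^b P_s^* \, \d\eta
  = \frac\gamma\alpha - \frac\gamma b \,,
\]
and we let $b\searrow\alpha$.
\end{proof}

\section{Long-time behavior of the concentration}
\label{s.concentration}

We first show that weak convergence of the precipitation function
implies uniform convergence of the concentration.  The transitional
regime is a special case.  We then prove the converse and collect the
results.

\begin{theorem}[Uniform convergence]
\label{t.forward}
Assume \eqref{e.S}.  If $\gamma>0$, assume also \textup{(P)}.  Then $u$
converges uniformly to $\Phi_\gamma$.  Moreover,
$0<\Phi_\gamma(\alpha)\le u^*$, and $\Phi_\gamma(\alpha)=u^*$ if
$\gamma>0$.
\end{theorem}

\begin{proof}
Set $z=u-\phi_\gamma$ and fix $\eps>0$.  Choose $a\in(0,\alpha)$ so
that $\Phi_0$ and $\Phi_\gamma$ are at most $\eps/2$ on $[0,a]$.  Since
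$-\phi_\gamma\le z\le u$, Lemma~\ref{l.upper} provides $T>0$ with
\begin{equation}
  \label{e.core}
  \abs z \le \eps
  \quad \text{for } \abs x\le a\sqrt t \text{ and } t\ge T \,.
\end{equation}
In the remaining region $\abs x>a\sqrt t$, equation \eqref{e.phi}
gives
\begin{equation}
  \label{e.z}
  Lz = -p\,z + f \,, \qquad
  f = (p_\gamma-p) \, \phi_\gamma \, \I_{\{\abs x>a\sqrt t\}} \,.
\end{equation}
The function $f$ is even, is bounded for $t\ge T$, and vanishes for
$\abs x>\alpha^*\sqrt t$.  Its primitive
$F(x,t)=\int_0^xf(y,t)\,\d y$ satisfies
\[
  s \, F(sb,s^2)
  = \int_a^b Q_\gamma \, \Phi_\gamma \, \d\eta
    - \int_a^b P_s \, \Phi_\gamma \, \d\eta
  \quad \text{for } b\in[a,\alpha^*] \,.
\]
By Lemma~\ref{l.front}, the second integral converges to the first.
The convergence is uniform in $b$, because these are monotone
functions on a compact interval with a continuous limit.  After
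increasing $T$, we thus have
\[
  \abs{F(x,t)} \le \frac\eps{\sqrt{\pi t}}
  \quad \text{for } x\in\R \text{ and } t\ge T \,.
\]

Now define the corrector
\begin{align*}
  g(x,t)
  & = \int_T^t \!\! \int_\R K(x-y,t-\tau) \, f(y,\tau)
      \, \d y \, \d\tau \\
  & = \int_T^t \!\! \int_\R K_x(x-y,t-\tau) \, F(y,\tau)
      \, \d y \, \d\tau \,.
\end{align*}
It is continuous, vanishes at $t=T$, and solves $Lg=f$.  As
$\int_\R\abs{K_x(x,t)}\,\d x=1/\sqrt{\pi t}$,
\begin{equation}
  \label{e.g}
  \abs{g(x,t)}
  \le \frac\eps\pi \int_0^t \frac{\d\tau}{\sqrt{(t-\tau)\,\tau}}
  = \eps \,.
\end{equation}
On the set $\{z-g>2\eps, \, t>T\}$ we have $z>\eps$.  By
\eqref{e.core}, this set lies in the region where \eqref{e.z} holds,
so that
\[
  L(z-g) = -p\,z \le 0
\]
there.  In the same way, $z<-\eps$ and $L(g-z)=p\,z\le0$ on
$\{g-z>2\eps, \, t>T\}$.  Lemma~\ref{l.max}\ref{max.b}, applied to
$\pm(z-g)$, and \eqref{e.g} yield
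\[
  \limsup_{t\to\infty} \, \sup_{x\in\R} \, \abs{z(x,t)} \le 3\eps \,.
\]
This proves uniform convergence.

In particular, $u(\alpha\sqrt t,t)\to\Phi_\gamma(\alpha)=u_\gamma^*>0$.
If this limit exceeded $u^*$, then $p^*(x)=1$ for all large $x$,
contrary to \eqref{e.S}.  If it is less than $u^*$, then $\gamma=0$ by
Lemma~\ref{l.extinction}.
\end{proof}

As a first consequence, we obtain \cite[Theorem~12]{DHO22}, which does
not require (P).

\begin{theorem}[Transitional regime]
\label{t.transitional}
If $u_0^*<u^*<\Psi(\alpha)$, then $p(x,\,\cdot\,)=0$ for all large $x$,
and $u$ converges uniformly to $\Phi_0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l.upper},
$\limsup_{t\to\infty}u(\alpha\sqrt t,t)\le u_0^*<u^*$.  So $p^*$ has
bounded support by Lemma~\ref{l.extinction}, and
Theorem~\ref{t.forward} applies with $\gamma=0$.
\end{proof}

\begin{theorem}[Convergence of the precipitation function]
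\label{t.converse}
Assume \textup{(P)}, and suppose that
$V(\eta)=\lim_{t\to\infty}u(\eta\sqrt t,t)$ exists for a.e.\ $\eta>0$.
Then \eqref{e.S} holds for some $\gamma\ge0$.
\end{theorem}

\begin{proof}
If $p^*$ has bounded support, \eqref{e.S} holds with $\gamma=0$.  By
Lemma~\ref{l.extinction}, we may therefore assume that
\begin{equation}
  \label{e.recurrent}
  \limsup_{x\to\infty} u(x,x^2/\alpha^2) \ge u^* \,.
\end{equation}
As $s\to\infty$, the functions $u^s(x,t)=u(sx,s^2t)$ converge to
$V(x/\sqrt t)$ boundedly and a.e.\ on the quadrant $x,t>0$, hence in
distributions.

We first check that $V$ does not vanish just behind the source.  The
inequality $L(\psi-u^s)\ge0$ passes to the limit.  By \eqref{e.chain},
$W=\Psi-V$ thus satisfies $(\e^{\eta^2/4}\,W')'\le0$.  Consequently,
$\e^{\eta^2/4}\,W'$ is a monotone function, and $V$ is continuous on
$(0,\infty)$ after a change on a null set.  For a.e.\ $\eta>\alpha$,
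Lemma~\ref{l.basic}\ref{basic.b} and \eqref{e.recurrent} give
\[
  W(\eta) = \lim_{x\to\infty} w(x,x^2/\eta^2)
  \le \liminf_{x\to\infty} w(x,x^2/\alpha^2)
  \le \Psi(\alpha) - u^* \,.
\]
Hence $V(\alpha)\ge u^*>0$.  By continuity, we can choose a
non-negative $\chi\in C_c^\infty(\alpha^{-2},\infty)$ with
$\int V(\theta^{-1/2})\,\chi(\theta)\,\d\theta=1$.  Then, by dominated
convergence,
\begin{equation}
  \label{e.m}
  m(x) = \int u(x,\theta x^2) \, \chi(\theta) \, \d\theta \to 1
  \quad \text{as } x\to\infty \,.
\end{equation}

Now let $\zeta\in C_c^\infty(0,\infty)$.  The test function
$\varphi(x,t)=\zeta(x)\,\chi(t/x^2)$ has compact support in
$\{0<x<\alpha\sqrt t\}$, where $Lu^s=-P_s^*(x)\,u^s$ by (P).  Setting
$k(x)=x^2\,p^*(x)\,m(x)\ge0$ and substituting $t=\theta x^2$, we obtain
\[
  \int k(sx) \, \zeta(x) \, \d x
  = \iint P_s^*(x) \, u^s \, \varphi \, \d x \, \d t
  = \iint u^s \, (\varphi_t+\varphi_{xx}) \, \d x \, \d t \,.
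\]
The right hand side converges as $s\to\infty$, so $k(s\,\cdot\,)$
converges to a non-negative distribution $\mu$ on $(0,\infty)$.
Replacing $s$ by $cs$ shows that $\mu$ is invariant under every
dilation $x\mapsto cx$.  Differentiating at $c=1$ gives $x\,\mu'=0$, so
$\mu$ is a constant $\gamma\ge0$.  Finally, $m(s\,\cdot\,)\to1$ locally
uniformly on $(0,\infty)$ by \eqref{e.m}, so that
\[
  \eta^2 \, P_s^*(\eta) = \frac{k(s\eta)}{m(s\eta)}
  \rightharpoonup \gamma \,.
\]
This is \eqref{e.S}.
\end{proof}

Together, these results give the main theorem of Darbenas, van der
Hout, and Oliver \cite[Theorem~18]{DHO22}.

\begin{theorem}
\label{t.main}
Suppose that $u^*<\Psi(\alpha)$ and that $(u,p)$ is a weak solution to
\eqref{e.model} with property \textup{(P)}.  For every $\gamma\ge0$,
the following are equivalent:
\begin{enumerate}[label={\upshape(\roman*)}]
\item\label{main.i}
$\displaystyle \lim_{x\to\infty} \frac1x \int_0^x \xi^2 \, p^*(\xi)
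\, \d\xi = \gamma$;

\item\label{main.ii}
$\displaystyle \lim_{x\to\infty} x \int_x^\infty p^*(\xi) \, \d\xi
= \gamma$;

\item\label{main.iii} $u$ converges uniformly to $\Phi_\gamma$, where
$\Phi_\gamma(\alpha)=u^*$ in case $\gamma>0$ and
$0<\Phi_\gamma(\alpha)\le u^*$ in case $\gamma=0$.
\end{enumerate}
They hold for some $\gamma\ge0$ if and only if
\begin{enumerate}[label={\upshape(\roman*)},resume]
\item\label{main.iv} $\lim_{t\to\infty}u(\eta\sqrt t,t)$ exists for
a.e.\ $\eta\ge0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{l.averages}, each of \ref{main.i} and \ref{main.ii} is
equivalent to \eqref{e.S}.  By Theorem~\ref{t.forward}, \eqref{e.S}
implies \ref{main.iii}, which clearly implies \ref{main.iv}.  By
Theorem~\ref{t.converse}, \ref{main.iv} implies \eqref{e.S} with some
constant $\gamma'\ge0$, and then $u$ converges to $\Phi_{\gamma'}$.  If
we started from \ref{main.iii}, it follows that
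$\Phi_{\gamma'}=\Phi_\gamma$, so $\gamma'=\gamma$ by \eqref{e.ode}.
\end{proof}

\begin{remark}
The constant in Theorem~\ref{t.main} depends only on $\alpha$, $\beta$,
and $u^*$; compare \cite[Theorem~7]{DHO22}.  Indeed, for
$\gamma_1<\gamma_2$, the weighted Wronskian
$\e^{\eta^2/4}\,(Y_{\gamma_2}'Y_{\gamma_1}-Y_{\gamma_1}'Y_{\gamma_2})$
vanishes at $\eta=0$ and is strictly increasing by \eqref{e.ode}.  By
\eqref{e.ugamma}, $u_\gamma^*$ is therefore strictly decreasing in
$\gamma$.  So \ref{main.iii} forces $\gamma=0$ when $u^*\ge u_0^*$.
When $u^*<u_0^*$, it forces $\gamma$ to be the only solution of
$u_\gamma^*=u^*$.
\end{remark}

\appendix
\section{The maximum principle for continuous subsolutions}
\label{a.max}

\begin{proof}[Proof of Lemma~\ref{l.max}]
(a) Suppose that $z$ is positive somewhere.  For small $\eps>0$,
\[
  Z = z - \eps \, \Bigl( x^2 + 2t + \frac1{t_1-t} \Bigr)
\]
then has a supremum $S>0$.  The set $C=\{Z\ge S/2\}$ is a compact
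subset of the open set $\{z>0\}$, on which
$LZ\le-\eps\,(t_1-t)^{-2}$.  Since $Z=S/2$ on $\partial C$, a
sufficiently fine mollification $\bar Z$ of $Z$ satisfies $L\bar Z<0$
on $C$ and takes its maximum over $C$ at an interior point.  At that
point $L\bar Z\ge0$, a contradiction.

(b) Let $h\ge0$ be the bounded solution of the heat equation with
$h(\,\cdot\,,T)=\abs{z(\,\cdot\,,T)}$.  As its initial value vanishes
at infinity, $h(\,\cdot\,,t)\to0$ uniformly.  Part (a), applied to
$z-c-h$, gives $z\le c+h$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BGT}
{\sc N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels},
{\em Regular Variation}, Cambridge University Press, 1987.

\bibitem{DHO22}
{\sc Z.~Darbenas, R.~van~der Hout, and M.~Oliver},
{\em Long-time asymptotics of solutions to the Keller--Rubinow model
for Liesegang rings in the fast reaction limit},
Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire, 39 (2022),
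pp.~1413--1458.  Statement numbers refer to arXiv:1911.09111.

\bibitem{DHO23}
{\sc Z.~Darbenas, R.~van~der Hout, and M.~Oliver},
{\em Conditional uniqueness of solutions to the Keller--Rubinow model
for Liesegang rings in the fast reaction limit},
J. Differential Equations, 347 (2023), pp.~212--245.

\bibitem{Evans}
{\sc L.~C. Evans},
{\em The perturbed test function method for viscosity solutions of
nonlinear PDE},
Proc. Roy. Soc. Edinburgh Sect. A, 111 (1989), pp.~359--375.

\bibitem{HPP}
{\sc M.~Hairer, E.~Pardoux, and A.~Piatnitski},
{\em Random homogenisation of a highly oscillatory singular potential},
Stoch. Partial Differ. Equ. Anal. Comput., 1 (2013), pp.~571--605.

\bibitem{HHMO07}
{\sc D.~Hilhorst, R.~van~der Hout, M.~Mimura, and I.~Ohnishi},
{\em Fast reaction limits and Liesegang bands},
in Free Boundary Problems, Internat. Ser. Numer. Math. 154,
Birkh\"auser, 2007, pp.~241--250.

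\bibitem{HHMO09}
{\sc D.~Hilhorst, R.~van~der Hout, M.~Mimura, and I.~Ohnishi},
{\em A mathematical study of the one-dimensional Keller and Rubinow
model for Liesegang bands},
J. Stat. Phys., 135 (2009), pp.~107--132.

\bibitem{KR}
{\sc J.~B. Keller and S.~I. Rubinow},
{\em Recurrent precipitation and Liesegang rings},
J. Chem. Phys., 74 (1981), pp.~5000--5007.

\end{thebibliography}

\end{document}
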